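\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tSigma}{\widetilde{\Sigma}}
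\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}

\title{Kodaira fibrations and Q.E.D.\ equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the question whether Kodaira fibred surfaces are equivalent to products of curves under Catanese's quasi-\'etale deformation (Q.E.D.) equivalence. Some of them are. On the other hand, there are infinitely many Q.E.D.\ classes in which every minimal surface is Kodaira fibred. The surfaces in these classes are not rigid, and their Chern slopes are dense in $[2,7/3]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Catanese's \emph{Q.E.D.\ equivalence} is the equivalence relation generated by birational maps, by deformations with canonical singularities, and by quasi-\'etale morphisms \cite{Cat07}. For curves, and for algebraic surfaces of Kodaira dimension at most one, its only invariant is the Kodaira dimension. This fails for surfaces of general type. All products of curves of genus at least two lie in one class, while Grunewald's appendix to \cite{Cat07} shows that the quaternionic quotients of the bidisk, which are rigid, fill infinitely many classes. So the problem is to determine the classes of surfaces of general type, and first of all to decide which surfaces are equivalent to a product.

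The natural test case is that of \emph{Kodaira fibred surfaces}, that is, of total spaces of non-isotrivial smooth families of curves over a projective curve. They share with products the property of being surface bundles, and this property survives deformations and \'etale covers. They differ from products in their \emph{slope} $c_1^2/c_2$, which is greater than $2$. Our main result is that both possible answers occur.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{itm:yes} Every rational number in $(37/17,\,68/31]$ is the slope of a Kodaira fibred surface, with fibres of genus three, which is Q.E.D.\ equivalent to a product of two curves.
\item\label{itm:no} For every $g\geq 2$ there is a set of Kodaira fibred surfaces $S$ with $3g-3$ moduli, whose slopes are dense in $[2,\,2+\frac{1}{2g-1}]$, with the following property. If $S'$ is Q.E.D.\ equivalent to $S$, then the minimal model of $S'$ is Kodaira fibred, it has the same slope and the same number of moduli as $S$, and its fundamental group is commensurable with $\pi_1(S)$.
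\end{enumerate}
\end{thm}

The relation has an algebraic version and a coarser complex analytic one. We prove point \eqref{itm:yes} for the former and point \eqref{itm:no} for the latter, so the theorem holds for both.

\begin{cor}\label{cor:classes}
Kodaira fibred surfaces fall into infinitely many Q.E.D.\ classes. One of these is the class of products of curves. Infinitely many others contain no product of curves, no simply connected smooth surface and no rigid minimal surface.
\end{cor}

Point \eqref{itm:yes} comes from a numerical criterion. To state it, let $\cA^\circ$ be the moduli space of indecomposable principally polarized abelian threefolds with level $(4,8)$ structure. Let $\lambda$ be its Hodge line bundle and $\cH\subset\cA^\circ$ the hyperelliptic divisor. A complete curve in $\cA^\circ$ gives a family of genus three curves over a double cover (Notation \ref{not:genus3}).

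\begin{thm}\label{thm:criterion}
Let $\nu\colon B\to\cA^\circ$ be a non-constant morphism from a smooth projective curve such that $\nu^*\cH$ is a reduced divisor. If
\[
\deg\omega_B<8\deg\nu^*\lambda ,
\]
then the associated Kodaira fibred surface is algebraically Q.E.D.\ equivalent to a product of two curves.
\end{thm}

Both kinds of surfaces are instances of known constructions. Those of point \eqref{itm:yes} are obtained by cutting the Satake compactification with hyperplanes, as in \cite{Oor74}. Those of point \eqref{itm:no} are branched covers of products in the manner of Kodaira and Atiyah \cite{Kod67,Ati69}. The deformations of such covers were studied by Kas \cite{Kas68} and by Jost and Yau \cite{JY83}. Catanese and Rollenske \cite{CR09} computed the slopes of double \'etale Kodaira fibrations and showed that they form open and closed subsets of the moduli space. Our Proposition \ref{prop:deform} is a version of their result that keeps track of the covering data.

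These results on deformations do not determine the Q.E.D.\ class. The reason is that a Kodaira fibred surface may have an automorphism with isolated fixed points, and the singularities of the quotient may be smoothable. What is new here is that this does happen, and leads all the way to a product, and that for other surfaces it can be excluded throughout the class.

\subsection{Idea of the proof and organization}

Both parts rest on a vanishing statement, and both vanishings come from the semi-negativity of $R^1f_*\cO$.

In genus three, the Torelli map is a double cover ramified along the hyperelliptic locus. Its involution acts on our surface with isolated fixed points, and the quotient is a nodal family of plane quartics over $B$. The inequality of Theorem \ref{thm:criterion} kills the obstructions to deforming its equation. We can then move it to a family with equation $z^4=a(t)(x^4+y^4)$, which is a quasi-\'etale quotient of a product. Curves satisfying the inequality exist because theta constants have weight $1/2$.

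For point \eqref{itm:no} we branch along graphs of automorphisms with pairwise distinct ramification indices. The vanishing of $\Hom(\omega_B,R^1f_*\cO)$ forces the covering to persist in all deformations. The distinct indices force every automorphism with a fixed point to fix a curve. Hence no singular quasi-\'etale quotient ever appears.

Section \ref{sec:def} defines the surfaces. Section \ref{sec:deform} describes their deformations assuming the two vanishings, which are proved in Section \ref{sec:vanishing}. The proofs are completed in Section \ref{sec:proof}.

\subsection{Notation}

We work over the complex numbers. A \emph{surface} is an irreducible, reduced, compact complex space of dimension two. It is \emph{Du Val} if it is normal with at most canonical singularities. Curves are smooth, projective and connected unless they are given as subsets of a surface. A \emph{fibration} has connected fibres. The \emph{number of moduli} of a minimal surface of general type is the local dimension of the moduli space at its point. We write $\bP(E)$ for the space of one-dimensional quotients of $E$, $\bH$ for the upper half plane, and $\Delta$ for a disc.

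\section{Definition of the relation and of the surfaces}\label{sec:def}

\subsection{The equivalence relation}

\begin{defn}[\cite{Cat07}]\label{def:qed}
\emph{Q.E.D.\ equivalence} of surfaces is generated by the following relations between $X$ and $X'$.
\begin{itemize}
\item[(Q1)] $X$ and $X'$ are bimeromorphic.
\item[(Q2)] $X$ and $X'$ are fibres of a proper flat family of Du Val surfaces over a connected base.
\item[(Q3)] $X$ and $X'$ are Du Val, and there is a \emph{quasi-\'etale} morphism $X'\to X$, that is, a finite surjective morphism which is \'etale outside a finite set.
\end{itemize}
Allowing only algebraic surfaces and algebraic families gives \emph{algebraic} Q.E.D.\ equivalence.
\end{defn}

If $f\colon S\to B$ is a smooth fibration of a smooth surface and $L=f^*K_B$, then the cotangent sequence gives
\begin{equation}\label{eq:chern}
c_2(S)=K_S\cdot L,\qquad K_S^2-2c_2(S)=K_{S/B}^2 .
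\end{equation}

\subsection{Fibrations of genus three}

Let $\Lambda\subset\Sp(6,\bZ)$ be Igusa's group of level $(4,8)$. It is normal and torsion free. The quotient $\cA$ of the Siegel space by $\Lambda$ is smooth of dimension six, and $\omega_{\cA}=\lambda^4$. The complement of $\cA^\circ$ in the Satake compactification $\cA^*$ has codimension two.

Let $\cM$ be the quotient of the genus three Teichm\"uller space by the preimage of $\Lambda$ in the mapping class group. It is smooth and carries a universal curve $\cC\to\cM$. The group $\pm\Lambda/\Lambda$ gives compatible involutions $\iota$ of $\cM$ and $\cC$. We use the following standard consequences of the Torelli theorem \cite{OU73,OS80}.
\begin{itemize}
\item The Torelli map identifies $\cM/\iota$ with $\cA^\circ$.
\item The fixed locus of $\iota$ on $\cM$ is the smooth divisor of hyperelliptic curves. Over it, $\iota$ acts on the fibres of $\cC$ as the hyperelliptic involution.
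\item The codifferential of $\cM\to\cA^\circ$ at a curve $F$ is the multiplication map $\Sym^2H^0(\omega_F)\to H^0(\omega_F^2)$.
\end{itemize}
In particular, the determinant of the multiplication map vanishes to order exactly one along the fixed divisor, and nowhere else.

\begin{notation}\label{not:genus3}
Let $\nu\colon B\to\cA^\circ$ be a non-constant morphism from a curve such that $\nu^*\cH$ is a reduced divisor. Put $\ell:=\deg\nu^*\lambda>0$. The genus of $B$ is at least two, since the Siegel space is a bounded domain. Define
\[
\tB:=B\times_{\cA^\circ}\cM,\qquad S:=\cC\times_{\cM}\tB,\qquad X:=S/\iota,
\]
with the natural maps $p\colon\tB\to B$, $\tf\colon S\to\tB$ and $f\colon X\to B$. The double cover $\tB$ is smooth. Let $R$ be the ramification divisor of $p$ and let $\bE:=\tf_*\omega_{S/\tB}$, so that $\deg\bE=2\ell$.
\end{notation}

\begin{lem}\label{lem:degrees}
In the situation of Notation \ref{not:genus3}, $\deg R=18\ell$, and $S$ is a Kodaira fibred surface of slope
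\[
2+\frac{3}{\kappa+9},\qquad\text{where }\kappa:=\frac{\deg\omega_B}{\ell}.
\]
The surface $X$ is Du Val and $S\to X$ is quasi-\'etale.
\end{lem}

\begin{proof}
By Riemann--Roch, $K_{S/\tB}^2=12\deg\bE$ and $\deg\tf_*\omega_{S/\tB}^2=13\deg\bE$. The divisor $R$ is the zero divisor of the determinant of $\Sym^2\bE\to\tf_*\omega^2_{S/\tB}$, so $\deg R=(13-4)\deg\bE=18\ell$. In particular $\tB$ is connected. Now \eqref{eq:chern} gives $c_2(S)=4(2\kappa\ell+18\ell)$ and $K_S^2-2c_2(S)=24\ell$, and the formula for the slope follows. The fixed points of $\iota$ on $S$ are the Weierstrass points of the fibres over $R$. They are isolated, so they give ordinary double points of $X$.
\end{proof}

\begin{defn}
For a vector bundle $E$ of rank three on a curve $B$, put
\[
W(E):=\Sym^4E\otimes(\det E)^{-1}.
\]
A \emph{relative quartic} of type $(B,E)$ is a Du Val surface in $\bP(E)$ which is the zero divisor of a section of $W(E)$.
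\end{defn}

Such surfaces are the basic models of non-hyperelliptic genus three fibrations; see \cite{CP06}. The point of the next lemma is that $X$ is one of them, although $S$ has hyperelliptic fibres.

\begin{lem}\label{lem:quartic}
In the situation of Notation \ref{not:genus3}, let $E:=f_*\omega_{X/B}$. Then $p^*E\cong\bE(R)$, $\deg E=28\ell$, and $X$ is a relative quartic of type $(B,E)$.
\end{lem}

\begin{proof}
\emph{Step 1: the bundle $E$.} Since $S\to X$ is quasi-\'etale, the line bundle $\omega_{X/B}$ pulls back to $\omega_{S/\tB}(\tf^*R)$. Hence the sections of $E$ are the $\iota$-invariant sections of $\bE(R)$. Near a point of $R$, choose coordinates $s$ on $\tB$ and $t=s^2$ on $B$. As $\iota$ acts by $-1$ on the fibre of $\bE$ at $s=0$, there is a local basis $x_0,x_1,x_2$ of $\bE$ with $\iota^*x_i=-x_i$. Then the $x_i/s$ form a local basis of $E$. So $p^*E\cong\bE(R)$, and $2\deg E=2\ell+3\cdot18\ell$.

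It also follows that $f^*E\to\omega_{X/B}$ is surjective. We obtain a finite morphism $X\to\bP(E)$, which is an embedding over $B\setminus p(R)$. Its image $X'$ is a prime divisor of relative degree four.

\emph{Step 2: $X'$ is normal.} We work near $t=0$. The fibre of $X'$ is supported on the conic $Q=0$ which is the canonical image of the hyperelliptic fibre of $S$. Therefore $X'$ has an equation
\[
Q(x)^2+t\,\Phi(t;x)=0,
\]
where $\Phi$ is a quartic form in $x$. On $S$ we have $Q(x_0,x_1,x_2)=sy$ for a local section $y$ of $\tf_*\omega_{S/\tB}^2$. The determinant of the multiplication map vanishes only to first order, so $y$ is not zero on the fibre $s=0$. The equation gives $\Phi(t;x)=-y^2$ on $S$. Thus $\Phi(0;x)$ does not vanish identically on the conic, and $X'$ is smooth at the general point of the conic. A divisor in a smooth threefold with isolated singularities is normal. Hence the finite birational morphism $X\to X'$ is an isomorphism.

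\emph{Step 3: the class of $X$.} The divisor $X$ is defined by a section of $\Sym^4E\otimes N^{-1}$ for some line bundle $N$ on $B$. By adjunction, $\omega_{X/B}\cong\cO_X(1)\otimes f^*(\det E\otimes N^{-1})$. By construction, $\omega_{X/B}\cong\cO_X(1)$. Since $f_*\cO_X=\cO_B$, we get $N\cong\det E$.
\end{proof}

\subsection{Admissible covers}

\begin{notation}\label{not:data}
Fix an integer $g\geq2$ and the following data:
\begin{enumerate}
\item a finite non-abelian quotient $G$ of the genus $g$ surface group, which has $(\bZ/3)^{2g}$ as a quotient;
\item a generating subset $\Sigma\subset G$ which contains $1$, and which contains $\gamma$, $\gamma'$ and $\gamma\gamma'$ for some non-commuting $\gamma,\gamma'$;
\item pairwise distinct integers $m_\gamma\geq2$, for $\gamma\in\Sigma$.
\end{enumerate}
\end{notation}

There are arbitrarily large such groups. For example, take the image of the surface group in $(\bZ/3k)^{2g}\times\mathfrak S_3$, using homology modulo $3k$ and any surjection onto $\mathfrak S_3$. Since $G$ has $2g$ generators, $|\Sigma|$ can be any number from $2g+4$ to $|G|$.

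Let $C'$ be a curve with a free action of $G$ such that $C:=C'/G$ has genus $g$. Let $Z$ be the centre of $G$, acting diagonally on $C'\times C'$, and put
\[
P:=(C'\times C')/Z .
\]
The graphs of the elements $\gamma\in\Sigma$ descend to disjoint smooth curves $D_\gamma\subset P$. Each of them maps isomorphically to $C'/Z$ under both projections.

\begin{defn}
A finite surjective morphism $\varphi\colon S\to P$ from a smooth surface is \emph{admissible} if it is \'etale over $P\setminus\bigcup D_\gamma$ and has ramification index $m_\gamma$ along every curve over $D_\gamma$. We write $\cK$ for the class of surfaces which have an admissible morphism to $P$ for some $C'$ as above. It depends only on the data of Notation \ref{not:data}.
\end{defn}

Over $D_\gamma$, an admissible morphism has the local form
\begin{equation}\label{eq:local}
(u,v)\mapsto(u,v^{m_\gamma}),
\end{equation}
where $u$ can be taken to be the coordinate of either projection. So both maps $S\to C'/Z$ are smooth. We denote their Stein factorizations by $f_i\colon S\to B_i$, $i=1,2$. The curves $B_i$ are \'etale over $C$.

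\begin{lem}\label{lem:exist}
For every $C'$ there is an admissible morphism. Every $S\in\cK$ is Kodaira fibred by $f_1$ and by $f_2$, and has slope
\begin{equation}\label{eq:slope}
2+\frac{\sum_{\gamma\in\Sigma}(1-m_\gamma^{-2})}{(2g-2)|G|+\sum_{\gamma\in\Sigma}(1-m_\gamma^{-1})}.
\end{equation}
\end{lem}

\begin{proof}
Let $m:=\prod m_\gamma$, and let $C''\to C'$ be the \'etale cover with group $H_1(C',\bZ/m)$. Pullback to $C''$ is zero on $H^1(C',\bZ/m)$ and on $H^2(C',\bZ/m)$. By the K\"unneth formula and the Kummer sequence, every line bundle on $C'\times C'$ becomes an $m$-th power on $C''\times C''$. So for each $\gamma\in\Sigma$ there is a cyclic cover of $C''\times C''$ of degree $m_\gamma$, totally branched exactly over the preimage of the graph of $\gamma$. The branch curves are smooth and disjoint, so a component of the fibre product of these covers is admissible over $P$.

Put $h:=\deg\omega_{C'}=(2g-2)|G|$, $a_\gamma:=1-1/m_\gamma$ and $n:=\deg\varphi/|Z|$. On $C'\times C'$, a graph has Euler number $-h$, self-intersection $-h$ and canonical degree $2h$. The Hurwitz formulas give
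\[
c_2(S)=n\Bigl(h^2+h\sum a_\gamma\Bigr),\qquad K_S^2=n\Bigl(2h^2+4h\sum a_\gamma-h\sum a_\gamma^2\Bigr).
\]
This yields \eqref{eq:slope}. An isotrivial smooth fibration has slope $2$, so the $f_i$ are not isotrivial.
\end{proof}

\begin{notation}\label{not:unif}
Write $C=\bH/\Gamma$ and $C'=\bH/\Gamma_0$, so that $G=\Gamma/\Gamma_0$. Let $\tSigma\subset\Gamma$ be the preimage of $\Sigma$. It contains $\Gamma_0$ and generates $\Gamma$. The preimage of $\bigcup D_\gamma$ in the universal cover $\bH\times\bH$ of $P$ is the disjoint union of the graphs of the elements of $\tSigma$.
\end{notation}

\section{Deformation theory}\label{sec:deform}

\subsection{Relative quartics}

We use repeatedly that being Du Val is an open condition in proper flat families of surfaces.

\begin{lem}\label{lem:irreducible}
Fix $b\geq2$ and $e\in\bZ$. The relative quartics of all types $(B,E)$ with $B$ of genus $b$, $\deg E=e$ and $H^1(B,W(E))=0$ are algebraically Q.E.D.\ equivalent to each other.
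\end{lem}

\begin{proof}
The stack of bundles of rank three and degree $e$ on a curve is smooth and irreducible. The stack of pairs $(B,E)$ is smooth over the moduli stack of genus $b$ curves with these fibres, so it is smooth and irreducible as well. Over the open substack where $H^1(B,W(E))=0$, the spaces $H^0(B,W(E))$ form a vector bundle. The sections defining relative quartics form an open substack $\mathcal U$ of its total space. So $\mathcal U$ is smooth and irreducible, and it carries a flat projective family of Du Val surfaces.

Given two points of $\mathcal U$, choose smooth morphisms $T_1,T_2\to\mathcal U$ from connected varieties whose images contain them. The images are open, so they meet. Two applications of (Q2) conclude the proof.
\end{proof}

\begin{prop}\label{prop:product}
Let $X$ be a relative quartic of type $(B,E)$, where $B$ has genus $b\geq2$ and $H^1(B,W(E))=0$. Assume that $\deg E=24m$ for an integer $m\geq2$ with $8m>2b-2$. Then $X$ is algebraically Q.E.D.\ equivalent to a product of two curves.
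\end{prop}

\begin{proof}
Choose a curve $B'$ of genus $b$ with a morphism $\pi\colon B'\to\bP^1$ of degree $m$. Such a pair exists by the Riemann existence theorem. Choose $a\in H^0(\bP^1,\cO(12))$ with simple zeros away from the branch points of $\pi$.

\emph{Step 1: a quotient of a product.} Let $E_0:=\cO(9)x\oplus\cO(9)y\oplus\cO(6)z$ on $\bP^1$. A quartic monomial of degree $i$ in $x,y$ spans a summand $\cO(3i)$ of $W(E_0)$. So $H^1(\bP^1,W(E_0))=0$, and
\[
\sigma_0:=z^4-a\cdot(x^4+y^4)
\]
is a section of $W(E_0)$. Let $Y_0\subset\bP(\pi^*E_0)$ be the zero divisor of $\pi^*\sigma_0$. Projection to $(x:y)$ presents $Y_0$ as a cyclic cover of degree four of $B'\times\bP^1$. Its singularities have the form $z^4=uv$, so it is Du Val.

Let $B''\to B'$ be the cyclic cover $w^4=\pi^*a$ in the line bundle $\pi^*\cO(3)$, and let $F$ be the plane curve $v^4=x^4+y^4$. Setting $z=wv$ identifies $Y_0$ with the quotient of $B''\times F$ by the group $\mu_4$, acting by $(w,v)\mapsto(\zeta w,\zeta^{-1}v)$. Every non-trivial element has finitely many fixed points. Hence $B''\times F\to Y_0$ is quasi-\'etale.

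\emph{Step 2: deforming $Y_0$.} There is an exact sequence
\[
0\to\cO(6)\to\cO(8)^{\oplus3}\to\cO(9)^{\oplus2}\to0
\]
on $\bP^1$. Scaling its extension class gives a family of bundles $E_\tau$, $\tau\in\bA^1$, with $E_0$ as above and $E_\tau\cong\cO(8)^{\oplus3}$ for $\tau\neq0$. Since $H^1(\bP^1,W(E_0))=0$, the section $\sigma_0$ extends to a family of sections $\sigma_\tau$ over a Zariski neighbourhood of $0$. After shrinking it, the zero divisors $Y_\tau$ of $\pi^*\sigma_\tau$ form a flat family of Du Val surfaces.

For $\tau\neq0$ we have $\deg\pi^*E_\tau=24m$ and $W(\pi^*E_\tau)\cong\pi^*\cO(8)^{\oplus15}$. The latter has no first cohomology, because $8m>2b-2$. By Lemma \ref{lem:irreducible}, $X$ is equivalent to $Y_\tau$. Hence it is equivalent to $Y_0$, and to $B''\times F$.
\end{proof}

\subsection{Automorphisms of admissible covers}

In this subsection $\varphi\colon S\to P$ is admissible.

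\begin{lem}\label{lem:two}
Up to isomorphisms of the base, $f_1$ and $f_2$ are the only smooth fibrations of $S$ over a curve.
\end{lem}

\begin{proof}
Put $L_i:=f_i^*K_{B_i}$, and let $T$ be the ramification divisor of $\varphi$. Then $K_S=L_1+L_2+T$. Every component $T_j$ of $T$ is \'etale over $B_1$ and $B_2$, so $L_i\cdot T_j=\deg\omega_{T_j}$. Let $r:=T\cdot L_1=T\cdot L_2$. With the notation of the proof of Lemma \ref{lem:exist},
\begin{equation}\label{eq:half}
\frac{r}{L_1\cdot L_2}=\frac{\sum a_\gamma}{h}<\frac{|G|}{(2g-2)|G|}\leq\frac12 .
\end{equation}

Suppose that $f_3\colon S\to B_3$ is a third smooth fibration, and put $L_3:=f_3^*K_{B_3}$. The map $(f_1,f_3)$ is generically finite, so $K_S-L_1-L_3=L_2+T-L_3$ is linearly equivalent to an effective divisor. Intersecting with the nef class $L_2$ gives $L_2\cdot L_3\leq r$. In the same way $L_1\cdot L_3\leq r$. By the Hurwitz formula $L_3\cdot T_j\leq\deg\omega_{T_j}$, so $T\cdot L_3\leq r$. Applying \eqref{eq:chern} to $f_1$ and to $f_3$, we obtain
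\[
L_1\cdot L_2+r=c_2(S)=K_S\cdot L_3\leq3r .
\]
This contradicts \eqref{eq:half}.
\end{proof}

\begin{prop}\label{prop:aut}
Every automorphism $\theta$ of $S$ satisfies $\varphi\circ\theta=\varphi$.
\end{prop}

\begin{proof}
We use Notation \ref{not:unif}. Lift $\varphi$ to a map $\tilde\varphi\colon\tS\to\bH\times\bH$ of universal covers. It is surjective, and its two coordinates are lifts of $f_1$ and $f_2$. By Lemma \ref{lem:two}, $\theta$ preserves or exchanges the two fibrations. So a lift of $\theta$ to $\tS$ covers a map of one of the forms
\[
(x,y)\mapsto(\alpha x,\beta y),\qquad (x,y)\mapsto(\alpha y,\beta x),\qquad\text{with }\alpha,\beta\in\Aut(\bH).
\]
This map preserves the branch locus of $\tilde\varphi$ together with the ramification indices. It sends the graph of $\delta$ to the graph of $\beta\delta^{\epsilon}\alpha^{-1}$, where $\epsilon=1$ in the first case and $\epsilon=-1$ in the second. The $m_\gamma$ are pairwise distinct, so $\beta\delta^\epsilon\alpha^{-1}\in\delta\Gamma_0$ for all $\delta\in\tSigma$. Taking $\delta=1$ gives $\beta\alpha^{-1}\in\Gamma_0$. Therefore
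\begin{equation}\label{eq:conj}
\alpha\delta\alpha^{-1}\in\delta^{\epsilon}\Gamma_0\qquad\text{for all }\delta\in\tSigma .
\end{equation}
Since $\tSigma$ generates $\Gamma$, we have $\alpha\Gamma\alpha^{-1}\subset\Gamma$. Equality holds because the covolumes agree.

If $\epsilon=-1$, apply \eqref{eq:conj} to lifts of the elements $\gamma,\gamma'$ of Notation \ref{not:data} and to the product of these lifts. We get $\gamma^{-1}\gamma'^{-1}=(\gamma\gamma')^{-1}$, which is false. So $\epsilon=1$, and conjugation by $\alpha$ induces the identity of $G$.

By the assumption on $G$, the map $\Gamma\to H_1(C,\bZ/3)$ factors through $G$. Hence the automorphism of $C$ defined by $\alpha$ acts trivially on $H_1(C,\bZ/3)$. By Serre's lemma it is the identity. Thus $\alpha\in\Gamma$, its image in $G$ is central, and $\beta$ has the same image. This says that $(\alpha,\beta)$ is a deck transformation of $\bH\times\bH\to P$.
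\end{proof}

\begin{cor}\label{cor:quotient}
Let $A\subset\Aut(S)$ be a finite group in which no non-trivial element fixes a curve pointwise. Then $A$ acts freely and $S/A\in\cK$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:aut}, $A$ acts over $P$. By \eqref{eq:local}, an automorphism over $P$ has the form $(u,v)\mapsto(u,\zeta v)$ near a fixed point, so it fixes a curve. Hence $A$ acts freely, and the induced morphism $S/A\to P$ is admissible.
\end{proof}

\subsection{Deformations of admissible covers}

The next proof uses Proposition \ref{prop:trivial} below, which is independent of this section.

\begin{prop}\label{prop:deform}
Let $\cS\to\Delta$ be a smooth proper family of minimal surfaces of general type. If one fibre belongs to $\cK$, then all do.
\end{prop}

\begin{proof}
Call the given fibre $S_0$, and let $S_0\to P$ be admissible. All fibres are diffeomorphic to $S_0$, hence aspherical. So they contain no rational curves, and their canonical bundles are ample.

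\emph{Step 1: reduction to a Galois cover.} Let $S_0'\to P$ be the smallest normal Galois cover dominating both $S_0$ and $C'\times C'$. By Abhyankar's lemma and purity, $S'_0\to S_0$ is an \'etale Galois cover. It extends to an \'etale Galois cover of $\cS$, since $\Delta$ is contractible. By Corollary \ref{cor:quotient}, it suffices to prove the statement for this cover.

So we may assume that $S_0\to P$ is Galois and factors through $C'\times C'$. Then $B_i=\bH/\Gamma_i$ for subgroups $\Gamma_i\subset\Gamma_0$ of finite index, and
\[
(f_1,f_2)\colon S_0\to Q_0:=B_1\times B_2
\]
is a Galois cover. Let $A$ be its group.

\emph{Step 2: $A$ acts on $\cS$ over $\Delta$.} The group $A$ preserves each fibre of $f_1$. By Proposition \ref{prop:trivial}, it acts trivially on $H^1(S_0,T_{S_0})$. The Kuranishi family of $S_0$ is universal, so $A$ acts on it. Being finite and trivial on the tangent space, the action on the base is trivial. Therefore every element of $A$ extends to $\cS$ over a neighbourhood of $0$.

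The fibres are canonically polarized, so the space of relative automorphisms $\Aut(\cS/\Delta)$ is finite and unramified over $\Delta$ \cite{MM64}. A reduced irreducible component which contains a local section is then a finite \'etale cover of $\Delta$, that is, a global section. Sections are determined by their values at $0$, so we obtain an action of $A$.

\emph{Step 3: the quotients.} Fix $t\in\Delta$. By the equivariant Ehresmann theorem, $S_0$ and $S_t$ are $A$-equivariantly diffeomorphic. So every non-trivial stabilizer on $S_t$ is cyclic and generated by a reflection. Thus $Q_t:=S_t/A$ is a smooth projective surface with a smooth branch curve. Moreover, there is a homeomorphism $Q_0\to Q_t$ matching the branch curves and the ramification indices.

A smooth projective surface homeomorphic to a product of two curves of genus at least two is itself such a product \cite{Cat00}. The decomposition of its fundamental group into two surface groups is unique. Hence
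\[
Q_t=\bH/\rho_1(\Gamma_1)\times\bH/\rho_2(\Gamma_2),
\]
where $\rho_1\times\rho_2$ is the isomorphism induced by the homeomorphism.

For each component of the branch curve of $Q_0$, both projections are injective on fundamental groups. So the same holds on $Q_t$. A morphism between curves of genus at least two which is injective on fundamental groups is \'etale: its lift to the finite \'etale cover given by the image is a non-constant map between curves of equal genus. Consequently every component of the preimage in $\bH\times\bH$ of the branch curve of $Q_t$ is the graph of an element of $\Aut(\bH)$.

Let the graph of $\delta_t$ be the component which corresponds to the graph of $\delta\in\tSigma$. Comparing stabilizers gives
\begin{equation}\label{eq:stab}
\delta_t\,\rho_1(\eta)\,\delta_t^{-1}=\rho_2(\delta\eta\delta^{-1})\qquad\text{for all }\eta\in\Gamma_1\cap\delta^{-1}\Gamma_2\delta .
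\end{equation}
After changing the uniformization of the second factor, we may assume that $1_t=1$.

\emph{Step 4: recovering the curve $C'$.} An isomorphism between cocompact Fuchsian groups is conjugation by a unique homeomorphism of the circle $\partial\bH$. Let $w_i$ be the homeomorphism belonging to $\rho_i$. Applying the uniqueness to the finite index subgroup in \eqref{eq:stab} gives $\delta_t=w_2\delta w_1^{-1}$ on $\partial\bH$. The case $\delta=1$ shows that $w_1=w_2=:w$.

As $\tSigma$ generates $\Gamma$, the group $w\Gamma w^{-1}$ lies in $\Aut(\bH)$. It is torsion free and contains $\rho_1(\Gamma_1)$ with finite index. So it uniformizes a curve of genus $g$, and $G$ acts freely on $C'_t:=\bH/w\Gamma_0w^{-1}$. The natural map $Q_t\to C_t'\times C_t'$ is \'etale. The branch curve of $S_t\to Q_t$ is the preimage of the graphs of the elements $\gamma\in\Sigma$, with indices $m_\gamma$. Hence $S_t\to(C'_t\times C'_t)/Z$ is admissible.
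\end{proof}

\section{Vanishing and negativity}\label{sec:vanishing}

Let $f\colon S\to B$ be a smooth fibration in curves of genus at least two over a curve. We use two classical facts. The bundle $f_*\omega_{S/B}$ is nef \cite{Fuj78}; equivalently, its dual $R^1f_*\cO_S$ has no line subbundle of positive degree. Also, $\omega_{S/B}$ is nef, and it is big if $f$ is not isotrivial \cite{Ara71}.

\begin{prop}\label{prop:vanishing}
In the situation of Lemma \ref{lem:quartic}, if $\deg\omega_B<8\ell$, then $H^1(B,W(E))=0$.
\end{prop}

\begin{proof}
Otherwise, Serre duality gives a non-zero map $W(E)\to\omega_B$. So $p^*W(E)$ has a quotient line bundle of degree less than $16\ell$. By Lemma \ref{lem:quartic},
\[
p^*W(E)\cong\Sym^4\bE\otimes(\det\bE)^{-1}(R).
\]
The bundle $\Sym^4\bE$ is nef. Hence every quotient line bundle of $p^*W(E)$ has degree at least $-2\ell+18\ell=16\ell$, a contradiction.
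\end{proof}

The next statement goes back, for Kodaira's examples, to \cite{Kas68}. The vanishing of $\Hom(\omega_B,R^1f_*\cO_S)$ in its proof is the one-dimensional case of the vanishing which makes stable fibrations deform with their total space in \cite{Pat16}.

\begin{prop}\label{prop:trivial}
Let $f\colon S\to B$ be a Kodaira fibration. Every automorphism $\theta$ of $S$ with $f\circ\theta=f$ acts trivially on $H^1(S,T_S)$.
\end{prop}

\begin{proof}
Since $\omega_{S/B}$ is nef and big, $H^1(S,\omega_{S/B}^{-1})=0$ by Kawamata--Viehweg vanishing. So $H^1(S,T_S)\to H^1(S,f^*T_B)$ is injective. The base has genus at least two, and therefore
\[
H^0(B,T_B\otimes R^1f_*\cO_S)=\Hom(\omega_B,R^1f_*\cO_S)=0 .
\]
By the Leray spectral sequence, $H^1(S,f^*T_B)=H^1(B,T_B)$. The resulting injection $H^1(S,T_S)\to H^1(B,T_B)$ is $\theta$-equivariant, and $\theta$ acts trivially on its target.
\end{proof}

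\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We use Notation \ref{not:genus3}. Replacing $B$ by a connected \'etale cover of degree six preserves the assumptions, and it replaces $S$ by an \'etale cover. So we may assume that $6$ divides $\ell$.

By Lemmas \ref{lem:degrees} and \ref{lem:quartic}, $S$ is a quasi-\'etale cover of a relative quartic $X$ of type $(B,E)$, where $\deg E=24m$ and $m=7\ell/6$. We have $8m>8\ell>\deg\omega_B$, and $H^1(B,W(E))=0$ by Proposition \ref{prop:vanishing}. So Proposition \ref{prop:product} applies.
\end{proof}

\begin{proof}[Proof of point \eqref{itm:yes} of Theorem \ref{thm:main}]
By Igusa's theorem \cite[Chapter V]{Igu72}, the $36$ even theta constants define a finite morphism $\Theta\colon\cA^*\to\bP^{35}$ with $\Theta^*\cO(2)|_{\cA}\cong\lambda$. Let $B_0$ be the preimage of a general linear subspace of codimension five. It lies in $\cA^\circ$, whose complement has codimension two. By Bertini's theorems it is a smooth connected curve transverse to $\cH$. Put $\ell_0:=\deg\lambda|_{B_0}$. By adjunction,
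\[
\deg\omega_{B_0}=\Bigl(4+\frac52\Bigr)\ell_0=\frac{13}{2}\,\ell_0 .
\]

Take a connected \'etale cover of $B_0$ of degree $n$. Let $B$ be a double cover of it, branched at $2k>0$ points which do not lie over $\cH$. The pullback of $\cH$ to $B$ is reduced, and the ratio $\kappa$ of Lemma \ref{lem:degrees} equals $13/2+k/(n\ell_0)$. Together with $B_0$ itself, these curves realize every rational $\kappa\in[13/2,8)$. Theorem \ref{thm:criterion} applies to all of them. The slopes $2+3/(\kappa+9)$ are exactly the rational numbers in $(37/17,68/31]$.
\end{proof}

\begin{prop}\label{prop:closed}
If a surface is Q.E.D.\ equivalent to $S\in\cK$, then it is bimeromorphic to a member of $\cK$. This member is obtained from $S$ by a sequence of smooth deformations, finite \'etale covers and free quotients.
\end{prop}

\begin{proof}
Members of $\cK$ contain no rational curves and have ample canonical bundle. So each is the unique minimal model in its bimeromorphic class, and a bimeromorphic map to it from a Du Val surface is a morphism. We go through the relations of Definition \ref{def:qed}. There is nothing to prove for (Q1).

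\emph{Step 1: deformations.} Any two points of a connected complex space are joined by a chain of holomorphic discs. So it is enough to consider a family $X_t$ of Du Val surfaces over $\Delta$. Let $U$ be the set of those $t$ for which $X_t$ is bimeromorphic to a member of $\cK$. Let $t_0$ be in the closure of $U$. We show that a neighbourhood of $t_0$ lies in $U$.

After shrinking around $t_0$ and making a finite base change, the family has a simultaneous resolution \cite[Theorem 4.28]{KM98}. Some fibre is of general type, so all are \cite{Iit70}. After further shrinking, the $(-1)$-curves of the central fibre can be contracted successively in the family, and the result is a smooth family of minimal surfaces \cite{Kod63,Iit70}. One of its fibres belongs to $\cK$. By Proposition \ref{prop:deform}, all do. Hence $U$ is open and closed.

\emph{Step 2: quasi-\'etale covers.} Let $X'\to X$ be quasi-\'etale, and assume that $X$ has minimal model $S_1\in\cK$. Let $S_1'$ be the normalization of $S_1$ in the function field of $X'$. The morphism $X\to S_1$ is an isomorphism over the complement of a finite set. So $S'_1\to S_1$ is \'etale in codimension one, and hence \'etale by purity. Thus $S'_1\in\cK$.

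\emph{Step 3: quasi-\'etale quotients.} Let $X'\to X$ be quasi-\'etale, and assume now that the minimal model of $X'$ is in $\cK$. The Galois closure $X''\to X$ is again quasi-\'etale, and $X''$ is Du Val. By Step 2, the minimal model $S''$ of $X''$ is in $\cK$.

The Galois group $A$ acts biregularly on $S''$, and $X''\to S''$ is equivariant. If a non-trivial element of $A$ fixed a curve of $S''$ pointwise, then $X''\to X$ would ramify along its strict transform. So, by Corollary \ref{cor:quotient}, $A$ acts freely and $S''/A\in\cK$. The surface $X$ is bimeromorphic to $S''/A$.
\end{proof}

\begin{proof}[Proof of point \eqref{itm:no} of Theorem \ref{thm:main}]
Take the union of the classes $\cK$ over all data of Notation \ref{not:data} with the given $g$. By Lemma \ref{lem:exist} and Proposition \ref{prop:closed}, only the number of moduli and the density remain to be checked.

An admissible cover extends over the Teichm\"uller space of $C$, because the pair $(P,\bigcup D_\gamma)$ varies there in a topologically trivial family. So each $\cK$ is the union of countably many families of dimension $3g-3$. By Lemma \ref{lem:two}, a surface $S\in\cK$ determines the pair $\{B_1,B_2\}$. The curve $C$ is an \'etale quotient of $B_1$, so by the de Franchis--Severi theorem $S$ determines $C$ up to finitely many choices. Therefore each of these families maps to the moduli space of surfaces with countable fibres. By Proposition \ref{prop:deform}, their images cover a neighbourhood of every member of $\cK$. Hence the local dimension is $3g-3$.

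Finally, fix $G$ and $\Sigma$, and let all the $m_\gamma$ tend to infinity. Then \eqref{eq:slope} tends to
\[
2+\frac{\xi}{2g-2+\xi},\qquad\xi:=\frac{|\Sigma|}{|G|}.
\]
The possible values of $\xi$ are dense in $[0,1]$. So the slopes are dense in $[2,2+\frac1{2g-1}]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
Point \eqref{itm:yes} of Theorem \ref{thm:main} gives the class of products. Surfaces of point \eqref{itm:no} with different slopes lie in different classes. Every minimal surface in such a class has slope greater than $2$, infinite fundamental group and at least three moduli.
\end{proof}

\begin{rem}
The interval of point \eqref{itm:yes} of Theorem \ref{thm:main} is contained in $[2,7/3]$. So on this interval both behaviours occur for a dense set of slopes, and no threshold on the slope separates them. We do not give a criterion that decides the question for an arbitrary given Kodaira fibration.
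\end{rem}

\end{document}
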